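\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Tree}{\mathtt{Tree}}
\newcommand{\TSP}{\mathtt{TSP}}
\newcommand{\Matching}{\mathtt{Matching}}
\newcommand{\RedBlue}{\mathtt{RedBlue}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Untangling Fractional Matchings to Approximate\\ the Stabbing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stabbing number of a set of segments in the plane is the largest number of them that a single line crosses. Fekete, L\"ubbecke, and Meijer proved in 2004 that finding a perfect matching of minimum stabbing number is NP-hard, and left open whether a constant-factor approximation exists. We give a polynomial-time $40$-approximation, as well as a $144$-approximation for red-blue matchings. The guarantee holds line by line: every fractional solution can be rounded to a crossing-free matching that crosses each line at most a constant factor more often. The rounding relies on the flip that replaces two crossing segments by two disjoint ones. A flip never adds a crossing with any line, and the choice between the two possible flips allows us to preserve connectivity and color constraints at the same time.
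\end{abstract}

\section{Introduction}\label{sec:intro}

Given a set $P$ of $n$ points in the plane, we want to connect them by segments so that no line crosses too many segments. The largest number of segments crossed by a line is the \emph{stabbing number}. Every point set has a spanning tree and, if $n$ is even, a perfect matching of stabbing number $O(\sqrt n)$~\cite{CW89}. These structures are basic tools in range searching and in discrepancy theory~\cite{CW89,MWW93}. A particular point set may admit a much smaller value, and the complexity of finding the minimum, for trees, is Problem~20 of The Open Problems Project~\cite{TOPP}.

Fekete, L\"ubbecke, and Meijer~\cite{FLM08} proved that the problem is NP-hard for both matchings and trees. They introduced linear programming relaxations and showed that these have optimal solutions without crossing segments, hence with a segment of constant weight. They proposed this as a step towards a constant-factor approximation, whose existence they left open.

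For trees, Har-Peled~\cite{Har09} obtained the ratio $O(\log n)$. Since a line defines a cut of $P$, one may also use \emph{thin trees}, which are spanning trees that exceed a given fractional solution by a bounded factor on every cut. This gives the ratio $O(\log n/\log\log n)$~\cite{AGM17}, and a constant ratio follows from two recent preprints that prove the strong thin tree conjecture~\cite{OAI26a,OAI26b}.

These results do not apply to matchings, whose optimum may be far below that of trees. For example, replace each point of a slightly perturbed grid by a very close pair of points. The pairs form a matching of stabbing number $2$, while every spanning tree has stabbing number $\Omega(\sqrt n)$. A fractional matching may have arbitrarily small cuts, and a rounding cannot afford to connect the points across all of them. The \emph{red-blue} version, in which each segment must join a red point to a blue point, has a further difficulty: a thin tree need not yield a thin matching that respects the colors. We know of no earlier constant ratio for either version.

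Our starting point is the work of da Fonseca, Gerard, and Rivier~\cite{FGR25} on untangling segments by \emph{flips}. Building on van Leeuwen and Schoone~\cite{LS81}, they measure a multigraph by its \emph{line potentials}, the numbers of segments that cross given lines. No flip increases any of these potentials. They also single out \emph{insertion choice}, the freedom to reconnect the four endpoints in either of two ways, and use it to shorten flip sequences. We use the same freedom to maintain cut constraints.

\subsection{New Results}

We round fractional solutions with a guarantee for every line at once. The ratios are listed in Table~\ref{tab:results}. All algorithms are deterministic and run in polynomial time.

\paragraph{Untangling (Section~\ref{sec:untangle}):} A weighted graph that satisfies a connectivity constraint and a color constraint on every cut can be made crossing-free, with both constraints preserved and no line potential increased. Red-blue matchings offer no insertion choice. We recover it by moving the colors from the segments to the cuts.

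\paragraph{Rounding (Section~\ref{sec:round}):} A flow in a plane graph can be made integral at a cost, on each cut, of two units per edge of any given spanning tree. We combine this with the planar thin trees of Oveis Gharan and Saberi~\cite{OS11}.

\paragraph{Matchings (Section~\ref{sec:match}):} The points can be partitioned into well-connected groups that are rounded independently, at the cost of a factor $2$. We obtain the ratio $40$ for matchings and $144$ for red-blue matchings. This answers the question of~\cite{FLM08} for matchings and shows that their relaxation has a constant integrality gap.

\begin{table}[htb]
\centering
\begin{tabular}{|l||l|l|}\hline
Graph & Previous ratio & Ratio proved here\\\hline\hline
Matching & no constant known & $\mathbf{40}$ (Theorem~\ref{thm:matching})\\\hline
Red-blue matching & no constant known & $\mathbf{144}$ (Theorem~\ref{thm:redblue})\\\hline
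Tree, TSP tour & $O(1)$, from~\cite{OAI26b} & $10$ (Theorem~\ref{thm:tree})\\\hline
\end{tabular}
\caption{Approximation ratios for the minimum stabbing number. The main results are in bold. The last row only requires combining the ideas of~\cite{FLM08} and~\cite{OS11}.}
\label{tab:results}
\end{table}

\subsection{Related Rounding Problems}

Anari, Charikar, and Ramakrishnan~\cite{ACR23} asked whether every fractional bipartite perfect matching can be rounded with a constant loss on every cut, allowing edges outside its support. To our knowledge, the best general bound is polylogarithmic~\cite{HO26}. Theorem~\ref{thm:redblue} gives a constant for the cuts defined by lines in the plane. Our partition uses no geometry, so together with~\cite{OAI26a} it also gives a constant for all cuts in the non-bipartite case (Corollary~\ref{cor:general}). No other result of this paper depends on~\cite{OAI26a,OAI26b}.

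Several of our tools are classical. Fractional flips appear in~\cite{FLM08}, for the relaxations of trees and of matchings. The removal of extra points is the splitting-off technique of Lov\'asz~\cite{Lov76} and Mader~\cite{Mad78}, applied to skew-supermodular functions (see~\cite{Fra11}). Describing a planar flow by numbers on the faces goes back to Hassin~\cite{Has81}. Recursion on small cuts is also used to pack Steiner forests~\cite{CS09}.

\subsection{Overview}

Section~\ref{sec:prelim} fixes the notation and recalls how flips act on lines. Section~\ref{sec:untangle} untangles weighted graphs, and Section~\ref{sec:round} rounds those that are crossing-free and well connected. Section~\ref{sec:match} handles small cuts and proves the main theorems. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{General position.} We assume that no three points of $P$ are collinear, and we only consider lines that avoid $P$. Both restrictions are lifted at the end of Section~\ref{sec:stabbing}. All input numbers are rational.

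\subsection{General Definitions}

\paragraph{Weightings.} A \emph{weighting} $x$ of a set $S\subseteq P$ assigns a weight $x_{uv}\ge0$ to each segment with endpoints $u,v\in S$. A set of segments is viewed as a weighting with values $0$ and $1$. The \emph{support} of $x$ is the graph of the segments of positive weight, and $x$ is \emph{crossing-free} if no two of them cross. We write $x[S']$ for the restriction of $x$ to $S'\subseteq S$.

\paragraph{Potentials.} For $U\subseteq P$, let $\Lambda_U(x)$ be the total weight of the segments with exactly one endpoint in $U$. The \emph{line potential} of a line $\ell$ is $\Lambda_\ell(x)=\Lambda_U(x)$, where $U$ is the set of points on one side of $\ell$. We fix a set $L$ of $O(n^2)$ lines that realizes every partition of $P$ by a line, and let $\Lambda_L=\sum_{\ell\in L}\Lambda_\ell$.

\paragraph{Relative potentials.} A set $U$ \emph{splits} a set $C$ if $U\cap C$ is neither empty nor equal to $C$. For a weighting $z$ of $S$ and $C\subseteq S$, let
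\[\lambda_U(z,C)=\min\{\Lambda_W(z): W\subseteq S,\ W\cap C=U\cap C\}.\]
This is a minimum cut value, and it is $0$ if $U$ does not split $C$. We define $\lambda_\ell(z,C)$ by taking for $U$ one side of $\ell$.

\subsection{Properties and Fractional Solutions}

We consider four graph properties. A \emph{fractional solution} is a weighting $x$ of $P$ that satisfies the corresponding inequalities below.
\begin{itemize}
\item $\Tree$ (a spanning tree): $\Lambda_U(x)\ge1$ whenever $U$ splits $P$.
\item $\TSP$ (a Hamiltonian cycle, $n\ge3$): $\Lambda_U(x)\ge2$ whenever $U$ splits $P$.
\item $\Matching$ (a perfect matching, $n$ even): $\Lambda_U(x)\ge1$ whenever $|U|$ is odd.
\item $\RedBlue$ (a perfect matching between $n/2$ red and $n/2$ blue points): $\Lambda_U(x)\ge|b(U)|$ for all $U$. Here, $b(U)$ is the number of red points minus the number of blue points in $U$.
\end{itemize}
Every graph with the property is a fractional solution, and so is every convex combination of such graphs. A violated inequality can be found in polynomial time by minimum cut computations (for $\Matching$, see~\cite{PR82}).

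\subsection{Flips}

If the segments $pr$ and $qs$ cross, then $p,q,r,s$ are the vertices of a convex quadrilateral, in this order. A \emph{flip} removes $pr,qs$ and inserts either $pq,rs$ or $ps,qr$. A \emph{flip of size $\varepsilon$} in a weighting subtracts $\varepsilon$ from the two removed segments and adds $\varepsilon$ to the two inserted ones.

\begin{lemma}[\cite{LS81,FGR25}]\label{lem:flip}
With either insertion, a flip of size $\varepsilon$ increases no line potential and decreases $\Lambda_L$ by at least $2\varepsilon$.
\end{lemma}
\begin{proof}
By symmetry, assume that $pq,rs$ are inserted. Consider a set $U$. The potential $\Lambda_U$ decreases by $2\varepsilon$ if $U$ separates $\{p,q\}$ from $\{r,s\}$. It increases if $U$ separates $\{p,r\}$ from $\{q,s\}$, and it is unchanged in all other cases. Some line of $L$ realizes the first case, because $pq$ and $rs$ are disjoint. No line realizes the second, because $pr$ and $qs$ cross.
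\end{proof}

In a tour, a matching, or a red-blue matching, at least one of the two insertions preserves the property. Since $\Lambda_L=O(n^3)$ for these graphs, we get the following.

\begin{lemma}[\cite{LS81,FGR25}]\label{lem:final}
A tour, a matching, or a red-blue matching can be made crossing-free by $O(n^3)$ flips, without increasing any line potential.
\end{lemma}

\section{Untangling with a Cut Requirement}\label{sec:untangle}

In this section, we make a weighting crossing-free while keeping its cuts large. We first describe the constraints on the cuts. Then, we remove the points that are not constrained. Finally, we remove the crossings.

\subsection{Requirements}

Let $C\subseteq P$ and $k>0$, and let $\beta$ assign an integer to each point of $C$. We write $\beta(U)$ for the sum over $U\cap C$ and assume that $\beta(C)=0$. The \emph{requirement} $k+|\beta|$ on $C$ is the function
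\[f(U)=\begin{cases}k+|\beta(U)|&\text{if $U$ splits $C$,}\\0&\text{otherwise.}\end{cases}\]
When $\beta=0$, we call it the requirement $k$. A weighting $y$ of a set $S\supseteq C$ \emph{covers} $f$ if $\Lambda_U(y)\ge f(U)$ for every $U\subseteq S$. A set that attains equality is \emph{tight}. The complement in $S$ of a tight set is tight.

\begin{lemma}\label{lem:tight}
Consider a weighting $y$ of $S$ that covers $f$, and two tight sets $X,Y$. At least one of the following holds.
\begin{enumerate}
\item[(a)] The set $X\cup Y$ is tight, and no segment of the support joins $X\setminus Y$ to $Y\setminus X$.
\item[(b)] No segment of the support joins $X\cap Y$ to $S\setminus(X\cup Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:skew}
f(X)+f(Y)\le\max\{f(X\cap Y)+f(X\cup Y),\ f(X\setminus Y)+f(Y\setminus X)\}.
\end{equation}
If $X\setminus Y$ or $Y\setminus X$ misses $C$, then the first term of the maximum equals the left side. If $X\cap Y$ or $S\setminus(X\cup Y)$ misses $C$, then the second term does. Otherwise, all six sets in~\eqref{eq:skew} split $C$. In this case, \eqref{eq:skew} follows from
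\[\beta(X\cap Y)+\beta(X\cup Y)=\beta(X)+\beta(Y),\qquad \beta(X\setminus Y)-\beta(Y\setminus X)=\beta(X)-\beta(Y),\]
because $|\beta(X)|+|\beta(Y)|$ is the absolute value of one of the two right sides.

Let $y(A,B)$ be the total weight between disjoint sets $A$ and $B$. Counting each segment on both sides gives
\begin{align*}
\Lambda_X(y)+\Lambda_Y(y)&=\Lambda_{X\cap Y}(y)+\Lambda_{X\cup Y}(y)+2y(X\setminus Y,\,Y\setminus X)\\
&=\Lambda_{X\setminus Y}(y)+\Lambda_{Y\setminus X}(y)+2y(X\cap Y,\,S\setminus(X\cup Y)).
\end{align*}
The left side equals $f(X)+f(Y)$, and $y$ covers $f$. Hence, (a) holds if the first term attains the maximum in~\eqref{eq:skew}, and (b) holds if the second one does.
\end{proof}

\subsection{Removing Extra Points}

\begin{lemma}\label{lem:steiner}
Consider a requirement $f$ on $C$ and a weighting $z$ of $S\supseteq C$ that covers $f$. There exists a weighting $y$ of $C$ that covers $f$ and satisfies $\Lambda_U(y)\le\lambda_U(z,C)$ for all $U$.
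\end{lemma}
\begin{proof}
Consider the weightings $y$ of $S$ that cover $f$ and satisfy $\Lambda_W(y)\le\Lambda_W(z)$ for all $W\subseteq S$. They form a compact set that contains $z$. We choose one of minimum total weight. It suffices to show that its support avoids $S\setminus C$, since $\Lambda_W(y)$ then depends only on $W\cap C$.

Suppose that $y_{su}>0$ for some $s\in S\setminus C$. By minimality, $y_{su}$ cannot be decreased, so some tight set contains $u$ but not $s$. Let $X$ be a maximal such set. Since $f(X\cup\{s\})=f(X)$, we have $\Lambda_{X\cup\{s\}}(y)\ge\Lambda_X(y)$. Thus, the weight from $s$ to points outside $X$ is at least the weight from $s$ to $X$, and there is a point $v\notin X$ with $y_{sv}>0$.

Subtracting a small $\varepsilon$ from $su$ and $sv$ and adding it to $uv$ lowers the total weight. It only changes the cuts that separate $s$ from $\{u,v\}$, and it decreases them. By minimality, some tight set $Y$ contains $u$ and $v$ but not $s$. The segment $su$ rules out case~(b) of Lemma~\ref{lem:tight}. Hence, $X\cup Y$ is tight, which contradicts the maximality of $X$.
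\end{proof}

\subsection{Removing Crossings}

Lemma~\ref{lem:flip} holds for both insertions, so we are free to choose one that respects the requirement. The next lemma shows that there always is one.

\begin{lemma}\label{lem:choice}
Consider a weighting $y$ of $C$ that covers a requirement $f$ on $C$, and two crossing segments $pr,qs$ of its support. For one of the two insertions, a sufficiently small flip of $pr,qs$ gives a weighting that covers $f$.
\end{lemma}
\begin{proof}
Inserting $pq,rs$ only decreases the cuts that separate $\{p,q\}$ from $\{r,s\}$. If this insertion fails for every size, then some tight set $X$ contains $p,q$ and avoids $r,s$. Similarly, if inserting $ps,qr$ fails, then some tight set $Y$ contains $p,s$ and avoids $q,r$. Suppose that both fail. Then $qs$ joins $X\setminus Y$ to $Y\setminus X$, while $pr$ joins $X\cap Y$ to $C\setminus(X\cup Y)$. This contradicts Lemma~\ref{lem:tight}.
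\end{proof}

We now combine the two steps.

\begin{theorem}\label{thm:untangle}
Consider a requirement $f$ on $C$ and a weighting $z$ of $S\supseteq C$ that covers $f$. We can compute in polynomial time a crossing-free weighting $y$ of $C$ that covers $f$ and such that, for every line $\ell$,
\[\Lambda_\ell(y)\le\lambda_\ell(z,C).\]
\end{theorem}
\begin{proof}
We minimize $\Lambda_L(y)$ over the weightings $y$ of $C$ that cover $f$ and satisfy $\Lambda_\ell(y)\le\lambda_\ell(z,C)$ for all $\ell\in L$. This linear program is feasible by Lemma~\ref{lem:steiner}. If an optimal solution had a crossing, then Lemmas~\ref{lem:choice} and~\ref{lem:flip} would give a feasible solution with smaller $\Lambda_L$.

To cover $f=k+|\beta|$ means that $\Lambda_U(y)-\beta(U)\ge k$ whenever $U$ splits $C$, because complementing $U$ changes the sign of $\beta(U)$. For each choice of a point in $U$ and a point outside $U$, minimizing the left side is a minimum cut problem. Hence, the program is solved in polynomial time by the ellipsoid method~\cite{GLS88}.
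\end{proof}

\section{Rounding without Crossings}\label{sec:round}

In this section, the support is a connected plane graph. We use two standard facts about its dual graph. Every cut is a disjoint union of dual cycles, and every dual cycle is a cut. Also, the edges outside a spanning tree form a spanning tree of the dual.

\subsection{Upper Bound for Trees and Tours}

The following lemma is due to Oveis Gharan and Saberi. We include their argument, adapted to weights.

\begin{lemma}[\cite{OS11}]\label{lem:thin}
Consider a crossing-free weighting $y$ of $C$ that covers the requirement $k$. We can compute in polynomial time a spanning tree $T$ of its support such that $\Lambda_U(T)\le\frac{10}{k}\Lambda_U(y)$ for all $U$.
\end{lemma}
\begin{proof}
We view each dual edge $e$ as an arc of length $y_e$, so every dual cycle has length at least $k$. A \emph{thread} is a path, possibly closed, whose inner vertices have degree $2$. We repeat the following until the dual graph is empty. If some vertex has degree at most $1$, we delete it. Otherwise, we take a thread of length at least $k/5$, put a \emph{mark} at its midpoint, call one of its edges that contains the mark \emph{marked}, and delete the edges of the thread.

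Such a thread exists. This is clear if some component is a cycle. If not, suppressing the vertices of degree $2$ leaves a planar multigraph of minimum degree at least $3$. By Euler's formula, it has a cycle with at most five edges, and each of these edges is a thread.

The first deletion that affects a given dual cycle removes a thread contained in the cycle. Hence, every dual cycle contains a marked edge. The marked edges therefore meet every cut, and we let $T$ be a spanning tree among them.

It remains to show that a dual cycle with $m$ marked edges has length at least $mk/10$. This is clear for $m=1$. For $m\ge2$, consider two consecutive marked edges $e,e'$ of the cycle, and the path $Q$ formed by $e$, $e'$, and the edges between them. Consider the first deletion that affects $Q$. It removes a thread, since $e$ and $e'$ are only deleted with their own threads, and the other edges of $Q$ have no endpoint of degree $1$ until then. If this thread contained neither $e$ nor $e'$, then it would lie between them, and so would its marked edge, which is impossible. Hence, it contains exactly one of them, say $e$, and the mark of $e$ is its midpoint. To reach $e'$ from this mark, the path $Q$ must follow half of the thread. Consecutive marks are thus at least $k/10$ apart along the cycle.
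\end{proof}

\begin{theorem}\label{thm:tree}
Consider a fractional solution $x$ for $\Tree$ or $\TSP$. We can compute in polynomial time a crossing-free graph $G$ with that property such that $\Lambda_\ell(G)\le10\,\Lambda_\ell(x)$ for every line $\ell$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{thm:untangle} with $C=S=P$, and then Lemma~\ref{lem:thin}. For trees, we use $k=1$ and we are done. For tours, we use $k=2$ and get a tree $T$ with $\Lambda_\ell(T)\le5\Lambda_\ell(x)$. We walk around $T$, using each edge twice, and skip the points that have already been visited. Replacing a path by the segment between its endpoints increases no line potential. Lemma~\ref{lem:final} then removes the crossings.
\end{proof}

\subsection{Rounding a Flow}

A \emph{flow} $\varphi$ gives each edge a real value, whose sign is relative to an orientation of the edge. The \emph{excess} of a vertex is the net amount that leaves it. We write $|\varphi|$ for the weighting given by the absolute values.

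\begin{lemma}\label{lem:flow}
Consider a connected plane graph, a spanning tree $T$ of it, and a flow $\varphi$ whose excesses are integers. We can compute in polynomial time an integer flow $\psi$ with the same excesses such that, for all $U$,
\[\Lambda_U(|\psi|)\le\Lambda_U(|\varphi|)+2\Lambda_U(T).\]
\end{lemma}
\begin{proof}
Let $T^*$ be the spanning tree of the dual formed by the edges outside $T$, rooted at any face. We assign a number $\rho(g)$ to each face $g$, starting with $0$ at the root. Let $e$ be the edge of $T^*$ between a face $g$ and its child $h$, and orient $e$ so that $h$ is on its left. We round $\varphi_e+\rho(g)$ to an integer \emph{towards zero}, and let $\rho(h)$ be the number $\varphi_e+\rho(g)$ minus this integer. Notice that $|\rho|<1$.

For every edge $e$, we define
\[\psi_e=\varphi_e+\rho(\text{face on the right of }e)-\rho(\text{face on the left of }e).\]
The added terms cancel around each vertex, so $\psi$ has the same excesses as $\varphi$. By construction, $\psi$ is integral outside $T$. Since the excesses are integers, removing the leaves of $T$ one by one shows that $\psi$ is also integral on $T$.

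As we round towards zero, an edge $e$ of $T^*$ from $g$ to its child $h$ satisfies $|\psi_e|+|\rho(h)|=|\varphi_e+\rho(g)|$. Hence,
\begin{equation}\label{eq:down}
|\psi_e|\le|\varphi_e|+|\rho(g)|-|\rho(h)|.
\end{equation}
An edge $e$ of $T$ between faces $g$ and $h$ satisfies
\begin{equation}\label{eq:across}
|\psi_e|\le|\varphi_e|+|\rho(g)|+|\rho(h)|.
\end{equation}

Consider a dual cycle with $m$ edges of $T$. We have $m\ge1$, and removing these edges leaves $m$ paths of $T^*$, some of which may be a single face. Consider such a path, with ends $g,h$, and let $a$ be its face closest to the root. Summing~\eqref{eq:down} from $a$ to $g$ and from $a$ to $h$, we see that the total of $|\psi|-|\varphi|$ on the path is at most $2|\rho(a)|-|\rho(g)|-|\rho(h)|$. The negative terms cancel those that~\eqref{eq:across} contributes for the $m$ edges of $T$. Thus, the total of $|\psi|-|\varphi|$ on the cycle is at most $2m$. The lemma follows by summing over the dual cycles that form the cut.
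\end{proof}

\section{Rounding with Small Cuts}\label{sec:match}

Lemma~\ref{lem:thin} requires all cuts to be large, which is false for fractional matchings. In this section, we partition $P$ into groups whose cuts are large. We then round each group separately, first for matchings and next for red-blue matchings.

\subsection{Partition Lemma}

We use a rooted tree of subsets of $P$ called \emph{blocks}. The root is $P$, and the children of a block $S$ are disjoint proper subsets of $S$. The \emph{core} $C_S$ is the set of points of $S$ that belong to no child. The cores partition $P$.

The points of a core may only be well connected through the descendants of their block, so many cores may rely on the same segments. Item~(iii) below bounds the effect of this sharing.

\begin{lemma}\label{lem:partition}
Consider any weighting $x$ of $P$. We can compute in polynomial time a tree of blocks with non-empty cores and the following properties.
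\begin{enumerate}
\item[(i)] Every block $S$ satisfies $\Lambda_S(x)<1$.
\item[(ii)] If $W\subseteq S$ splits $C_S$, then $\Lambda_W(x[S])\ge1/2$.
\item[(iii)] Every $U\subseteq P$ satisfies $\sum_S\lambda_U(x[S],C_S)\le2\Lambda_U(x)$, where the sum is over all blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
The root satisfies (i). Given a block $S$ that satisfies (i), we construct its core and its children as follows.

\paragraph{Construction.} We compute a Gomory--Hu tree of $x[S]$~\cite{GH61}. This is a weighted tree on $S$ with two properties. The weight of each edge is the value in $x[S]$ of the cut obtained by removing that edge from the tree. The minimum cut between two points equals the smallest weight on the tree path that joins them.

We contract all tree edges of weight at least $1/2$. The nodes of the resulting tree are subsets that partition $S$. Let the \emph{mass} of a node be the total weight in $x$ from its points to $P\setminus S$. The masses add up to $\Lambda_S(x)<1$. Every tree has a node whose removal leaves components with at most half of the total mass each. We take such a node as the core $C_S$. The children of $S$ are the point sets of these components.

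Item~(ii) holds because any two points of $C_S$ are joined by a tree path with weights at least $1/2$. Each child $S'$ is one side of a tree edge that was not contracted, so
\begin{equation}\label{eq:child}
\Lambda_{S'}(x[S])<1/2.
\end{equation}
Its mass is also less than $1/2$. Hence, $\Lambda_{S'}(x)<1$, and we recurse on $S'$.

\paragraph{Proof of (iii).} Fix $U$. A block is \emph{active} if $U$ splits its core. Only active blocks contribute to the sum in (iii). Let $\sigma$ be this sum and $N$ be the number of active blocks. By (ii), we have $\sigma\ge N/2$.

Consider an active block $S$. A child of $S$ is \emph{busy} if it is active or has an active descendant. Let $d_S$ be the number of busy children. Let $w_S$ be the total weight of the segments that have exactly one endpoint in $U$ and whose endpoints both lie in $S$, outside the busy children.

We build a random set $W\subseteq S$ that agrees with $U$ outside the busy children, and in particular on $C_S$. Each busy child is independently put entirely in $W$ or entirely out of $W$, with equal probability. No segment inside a busy child is cut by $W$. A segment from a busy child to the rest of $S$ is cut with probability $1/2$. By~\eqref{eq:child},
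\[\lambda_U(x[S],C_S)\le\mathbb{E}\bigl[\Lambda_W(x[S])\bigr]\le w_S+d_S/4.\]

Two active blocks are either disjoint, or one of them lies in a busy child of the other. Hence, no segment is counted twice, and $\sum_S w_S\le\Lambda_U(x)$. Next, we map each busy child of an active block $S$ to a maximal active block that it contains. This map is injective, because $S$ is the closest active proper ancestor of the image. Hence, $\sum_S d_S\le N$. Altogether,
\[\sigma\le\Lambda_U(x)+N/4\le\Lambda_U(x)+\sigma/2.\qedhere\]
\end{proof}

\subsection{Upper Bound for Matchings}

We need the following folklore lemma.

\begin{lemma}\label{lem:pairing}
Consider a spanning tree $T$ of a set $C$ of even size. We can compute in polynomial time a perfect matching $M$ of $C$ with $\Lambda_U(M)\le\Lambda_U(T)$ for all $U$.
\end{lemma}
\begin{proof}
We keep the edges of $T$ whose removal leaves two parts of odd size. In the resulting forest, every vertex has odd degree. While an edge remains, we remove a path between two leaves and match its two ends. These ends become isolated and the other degrees keep their parity, so every vertex is matched exactly once. The paths are edge-disjoint, and a cut that separates the ends of a path contains one of its edges.
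\end{proof}

\begin{theorem}\label{thm:matching}
Consider a fractional solution $x$ for $\Matching$. We can compute in polynomial time a crossing-free perfect matching $M$ of $P$ such that, for every line $\ell$,
\[\Lambda_\ell(M)\le40\,\Lambda_\ell(x).\]
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:partition}. By (i), every block has even size, and therefore so does every core.

Consider a block $S$. By (ii), the weighting $2x[S]$ covers the requirement $1$ on $C_S$. We apply Theorem~\ref{thm:untangle}, Lemma~\ref{lem:thin}, and Lemma~\ref{lem:pairing} in this order. They respectively give a crossing-free weighting $y$, a spanning tree $T$, and a perfect matching $M_S$ of $C_S$ such that
\[\Lambda_\ell(M_S)\le\Lambda_\ell(T)\le10\,\Lambda_\ell(y)\le20\,\lambda_\ell(x[S],C_S).\]
By (iii), the union of the matchings $M_S$ satisfies the claimed bound. Lemma~\ref{lem:final} removes its crossings.
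\end{proof}

Geometry was only needed to obtain the trees and to remove crossings. We may instead use the thin tree theorem of~\cite{OAI26a}, which states the following for an absolute constant $\alpha$. Every $k$-edge-connected loopless multigraph on at least two vertices has a spanning tree that contains at most a fraction $\alpha/k$ of the edges of every cut.

\begin{corollary}\label{cor:general}
Assume the thin tree theorem with constant $\alpha$. For every fractional solution $x$ for $\Matching$ on an arbitrary vertex set, there exists a perfect matching $M$, not necessarily in the support of $x$, with $\Lambda_U(M)\le4\alpha\Lambda_U(x)$ for all $U$.
\end{corollary}
\begin{proof}
For each block $S$, Lemma~\ref{lem:steiner} gives a weighting $y$ of $C_S$ that covers the requirement $1$, with $\Lambda_U(y)\le2\lambda_U(x[S],C_S)$ for all $U$. These constraints are linear and rational, so we may take $y$ rational. If $k$ is a common denominator, then $ky$ is a $k$-edge-connected multigraph. Hence, there is a spanning tree $T$ of $C_S$ with $\Lambda_U(T)\le\alpha\Lambda_U(y)$ for all $U$. We conclude with Lemma~\ref{lem:pairing} and item~(iii).
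\end{proof}

\subsection{Upper Bound for Red-Blue Matchings}

Here, we need a thin tree and a flow from the red points to the blue points that lie in the \emph{same} plane graph. This is the reason for the term $|\beta|$ in our requirements. We first show that each block covers a suitable one.

\begin{lemma}\label{lem:balance}
Consider a fractional solution $x$ for $\RedBlue$ and the blocks of Lemma~\ref{lem:partition}. Every block $S$ satisfies $b(C_S)=0$, and $12x[S]$ covers the requirement $4+|b|$ on $C_S$.
\end{lemma}
\begin{proof}
Every block $B$ satisfies $|b(B)|\le\Lambda_B(x)<1$, so $b(B)=0$. It follows that $b(C_S)=0$. For $W\subseteq B$, we have $|b(W)|=|b(B\setminus W)|$, and hence
\[2|b(W)|\le\Lambda_W(x)+\Lambda_{B\setminus W}(x)=2\Lambda_W(x[B])+\Lambda_B(x)<2\Lambda_W(x[B])+1.\]
As $b(W)$ is an integer, this implies $|b(W)|\le2\Lambda_W(x[B])$.

Now let $W\subseteq S$. We apply the last inequality to $S$ and to each of its children $S'$. Since the children are disjoint, we get
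\[|b(W\cap C_S)|\le|b(W)|+\sum_{S'}|b(W\cap S')|\le2\Lambda_W(x[S])+2\sum_{S'}\Lambda_{W\cap S'}(x[S'])\le4\Lambda_W(x[S]).\]
If $W$ splits $C_S$, then (ii) also gives $4\le8\Lambda_W(x[S])$. Adding the two inequalities proves the lemma.
\end{proof}

\begin{theorem}\label{thm:redblue}
Consider a fractional solution $x$ for $\RedBlue$. We can compute in polynomial time a crossing-free red-blue matching $M$ of $P$ such that, for every line $\ell$,
\[\Lambda_\ell(M)\le144\,\Lambda_\ell(x).\]
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:partition} and treat each block $S$ in three phases.

\textbf{Phase~1 (untangling).} By Lemma~\ref{lem:balance} and Theorem~\ref{thm:untangle}, we obtain a crossing-free weighting $y$ of $C_S$ that covers $4+|b|$, with $\Lambda_\ell(y)\le12\lambda_\ell(x[S],C_S)$ for every line $\ell$. Its support is a connected plane graph, in which points of the same color may be adjacent.

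\textbf{Phase~2 (rounding).} Since $y$ covers the requirement $4$, Lemma~\ref{lem:thin} gives a spanning tree $T$ of the support with $\Lambda_U(T)\le\frac52\Lambda_U(y)$. Since $\Lambda_U(y)\ge|b(U)|$ for all $U\subseteq C_S$, the max-flow min-cut theorem gives a flow $\varphi$ with $|\varphi|\le y$ whose excess is $1$ at each red point and $-1$ at each blue point. Lemma~\ref{lem:flow} turns $\varphi$ into an integer flow $\psi$ with the same excesses and
\[\Lambda_U(|\psi|)\le\Lambda_U(y)+5\Lambda_U(y)=6\Lambda_U(y).\]

\textbf{Phase~3 (pairing).} We decompose $\psi$ into cycles and unit paths that together use each edge $e$ exactly $|\psi_e|$ times. One path starts at each red point and one path ends at each blue point. Joining the two ends of each path gives a red-blue matching $M_S$ of $C_S$ with
\[\Lambda_\ell(M_S)\le\Lambda_\ell(|\psi|)\le72\,\lambda_\ell(x[S],C_S).\]

By (iii), the union of the matchings $M_S$ satisfies the claimed bound. Lemma~\ref{lem:final} removes its crossings.
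\end{proof}

\subsection{Upper Bound on the Approximation Ratio}\label{sec:stabbing}

Given a family $\mathcal F$ of lines, such as all lines or all axis-parallel lines, the stabbing number of a graph $G$ for $\mathcal F$ is $\max_{\ell\in\mathcal F}\Lambda_\ell(G)$. We specify $\mathcal F$ by the partitions of $P$ that it induces.

\begin{corollary}\label{cor:approx}
For every family of lines, the minimum stabbing number can be approximated in polynomial time within a factor of $40$ for matchings, $144$ for red-blue matchings, and $10$ for trees and tours. The output is crossing-free.
\end{corollary}
\begin{proof}
We use the ellipsoid method to find a fractional solution $x$ that minimizes $\max_{\ell\in\mathcal F}\Lambda_\ell(x)$. This value is at most the optimum $\OPT$. We then round $x$ with Theorem~\ref{thm:matching}, \ref{thm:redblue}, or~\ref{thm:tree}.
\end{proof}

In~\cite{FLM08}, points may be collinear, and a line stabs every segment that it meets, even at an endpoint. For matchings and red-blue matchings, with all lines or with axis-parallel lines, this adds at most $2$ to the ratio. To see this, we pick finitely many lines of $\mathcal F$ that avoid $P$ and realize all the partitions induced by such lines. We perturb $P$ into general position without changing these partitions, and apply Corollary~\ref{cor:approx}. Now suppose that $\ell\in\mathcal F$ contains $m$ points of the original set. Every perfect matching has at least $m/2$ segments that meet $\ell$, so $m\le2\,\OPT$. At most $m$ segments of our matching have an endpoint on $\ell$, and all other segments that meet $\ell$ cross a nearby parallel line that avoids $P$.

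\section{Conclusion and Open Problems}\label{sec:conclusion}

We have shown that fractional matchings and fractional red-blue matchings in the plane can be rounded with a constant loss on every line. Hence, their minimum stabbing numbers can be approximated within a constant factor. The two insertions of a flip are equally harmless for lines, and one of them is always harmless for the cut constraints. This is what allows planar tools to be applied to an arbitrary point set.

We have not tried to optimize the constants, and the true integrality gaps remain unknown. Our algorithm differs from the iterated rounding proposed in~\cite{FLM08}, and we do not know whether the latter also has a constant ratio. The same paper considers triangulations, for which our method gives no bound.

For red-blue matchings, planarity is used twice: for the thin tree and for rounding the flow. The thin tree theorem removes the first use. A replacement for Lemma~\ref{lem:flow} in non-planar graphs would extend Corollary~\ref{cor:general} to the bipartite question of~\cite{ACR23}, and would give a constant ratio for red-blue matchings in higher dimensions.

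\begin{thebibliography}{99}

\bibitem{ACR23} N.~Anari, M.~Charikar, and P.~Ramakrishnan. Distortion in metric matching problems with ordinal preferences. In \emph{ACM Conference on Economics and Computation (EC)}, 2023.

\bibitem{AGM17} A.~Asadpour, M.~X. Goemans, A.~M\k{a}dry, S.~Oveis Gharan, and A.~Saberi. An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. \emph{Operations Research}, 65(4):1043--1061, 2017.

\bibitem{CW89} B.~Chazelle and E.~Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete \& Computational Geometry}, 4:467--489, 1989.

\bibitem{CS09} C.~Chekuri and F.~B. Shepherd. Approximate integer decompositions for undirected network design problems. \emph{SIAM Journal on Discrete Mathematics}, 23(1):163--177, 2009.

\bibitem{FGR25} G.~D. da~Fonseca, Y.~Gerard, and B.~Rivier. Untangling segments in the plane. arXiv:2501.12306, 2025.

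\bibitem{TOPP} E.~D. Demaine, J.~S.~B. Mitchell, and J.~O'Rourke. The Open Problems Project, Problem~20: Minimum stabbing spanning tree.

\bibitem{FLM08} S.~P. Fekete, M.~E. L\"ubbecke, and H.~Meijer. Minimizing the stabbing number of matchings, trees, and triangulations. \emph{Discrete \& Computational Geometry}, 40(4):595--621, 2008. Preliminary version in SODA 2004.

\bibitem{Fra11} A.~Frank. \emph{Connections in Combinatorial Optimization}. Oxford University Press, 2011.

\bibitem{GH61} R.~E. Gomory and T.~C. Hu. Multi-terminal network flows. \emph{Journal of the SIAM}, 9(4):551--570, 1961.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HO26} A.~Haqi and S.~Oveis Gharan. On thin perfect matchings up to polylogarithmic factors. Preprint, 2026. Cited from memory, for context only.

\bibitem{Har09} S.~Har-Peled. Approximating spanning trees with low crossing number. arXiv:0907.1131, 2009.

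\bibitem{Has81} R.~Hassin. Maximum flow in $(s,t)$ planar networks. \emph{Information Processing Letters}, 13(3):107, 1981.

\bibitem{Lov76} L.~Lov\'asz. On some connectivity properties of Eulerian graphs. \emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 28:129--138, 1976.

\bibitem{Mad78} W.~Mader. A reduction method for edge-connectivity in graphs. \emph{Annals of Discrete Mathematics}, 3:145--164, 1978.

\bibitem{MWW93} J.~Matou\v{s}ek, E.~Welzl, and L.~Wernisch. Discrepancy and approximations for bounded VC-dimension. \emph{Combinatorica}, 13(4):455--466, 1993.

\bibitem{OAI26a} OpenAI. The strong thin tree conjecture. Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{OAI26b} OpenAI. A polynomial-time construction of strong thin trees. Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{OS11} S.~Oveis Gharan and A.~Saberi. The asymmetric traveling salesman problem on graphs with bounded genus. In \emph{ACM-SIAM Symposium on Discrete Algorithms (SODA)}, pages 967--975, 2011.

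\bibitem{PR82} M.~W. Padberg and M.~R. Rao. Odd minimum cut-sets and $b$-matchings. \emph{Mathematics of Operations Research}, 7(1):67--80, 1982.

\bibitem{LS81} J.~van Leeuwen and A.~A. Schoone. Untangling a traveling salesman tour in the plane. In \emph{7th Workshop on Graph-Theoretic Concepts in Computer Science}, 1981.

\end{thebibliography}
\end{document}
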